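\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\y}{\mathbf y}
\newcommand{\T}{\mathsf T}
\newcommand{\Hh}{\mathrm H}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\RR}{\mathbb R}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Non-trimmed Double Extensions of Type (14641)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhang classified the trimmed parts of the double extensions of type (14641) that are not iterated Ore extensions. We classify the double extensions themselves, with arbitrary derivation and tail, in every characteristic other than $2$ and $3$. A derivation occurs exactly when its cohomology class is fixed by the Nakayama automorphism of the trimmed algebra, and we list all such classes. No computer calculation is used.
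\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Artin--Schelter regular algebras of dimension four have not been classified. A large supply of them comes from the double extensions of Zhang and Zhang \cite{ZZ1}. A double extension $B$ of an algebra $A$ is obtained by adjoining a column $\y=(y_1,y_2)^\T$ of variables subject to relations
\[
\y a=\sigma(a)\y+\delta(a)\quad(a\in A),\qquad
\y^\T E\y=\tau_1y_1+\tau_2y_2+\tau_0,
\]
where $E\in GL_2(k)$. Setting the derivation $\delta$ and the tail $\tau$ equal to zero gives the \emph{trimmed} algebra $B_0$.

Suppose that $A$ is regular of dimension two and that all generators have degree one. The main theorem of \cite{ZZ2} says that $B$ is a strongly noetherian, Auslander regular, Cohen--Macaulay domain of type (14641). It also says that, unless $B$ is an Ore extension, $B_0$ belongs to one of 26 families $\mathbb A,\dots,\mathbb Z$, which were found with Maple. The classification of the algebras $B$ themselves is left open; see the beginning of Section 3 and Remark 4.5 of \cite{ZZ2}. The goal of this paper is to supply it.

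Write $\Hh^1(\sigma)$ for the space of $\sigma$-derivations of degree one modulo inner ones, and $\beta$ for the automorphism $\det\sigma$ of $A$. The Nakayama automorphism $\nu$ of $B_0$ acts on $\Hh^1(\sigma)$.

\begin{theorem}\label{main}
Let $k$ be algebraically closed of characteristic different from $2$ and $3$. Let $A$ be a regular algebra of dimension two generated in degree one. The graded double extensions of $A$ with $\deg y_i=1$ that are not iterated Ore extensions of $A$ are classified as follows.
\begin{enumerate}
\item[(a)] Up to linear changes of variables, the pairs $(\sigma,E)$ that occur are those of types \textup{I--IV} in Section \ref{pairs}.
\item[(b)] For each such pair, $\delta$ is the derivation of a double extension if and only if its class lies in $\Hh^1(\sigma)^\nu$. This class determines the double extension up to a substitution $\y\mapsto\y+c$ with $c\in A_1^{\oplus2}$, and up to adding to $\tau_0$ an arbitrary $f\in A_2$ such that $fa=\beta(a)f$ for all $a\in A$.
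\item[(c)] The space $\Hh^1(\sigma)^\nu$ is zero outside the eleven cases of Table \ref{table}. In those cases it is the space displayed in the table.
\end{enumerate}
\end{theorem}

Part (a) reorganizes the list of \cite{ZZ2} and proves it by hand. Parts (b) and (c) are the new content. For example, consider the families $\CC,\FF,\II,\RR$ of \cite{ZZ2}, each of which depends on a scalar $h$. Every double extension with trimmed part $\CC$ is isomorphic to its trimmed part. The algebras $\FF$ and $\II$ admit an outer derivation exactly when $4h^4=-1$, and $\RR$ does so exactly when $h=\pm1$. Call the last two double extensions $\RR^+$ and $\RR^-$. The relations of $\RR^+$ are
\begin{gather*}
x_2x_1=-x_1x_2,\qquad y_1x_2=x_1y_2,\qquad y_2x_1=x_2y_1,\\
y_1x_1=(x_1+x_2)y_1+x_1y_2+x_1^2+x_1x_2,\\
y_2x_2=-x_2y_1+(x_2-x_1)y_2-x_1x_2-x_2^2,\\
y_1y_2+y_2y_1=x_2y_1-x_1y_2 .
\end{gather*}
These examples show that the new list is larger than the old one even up to isomorphism.

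\begin{proposition}\label{new}
Neither $\RR^+$ nor $\RR^-$ is isomorphic, as a graded algebra, to a trimmed double extension of type \textup{(14641)} or to an Ore extension of a regular algebra of dimension three. Neither has a nonzero normal element of degree one.
\end{proposition}

Part (b) of Theorem \ref{main} rests on a result that holds in every dimension.

\begin{theorem}\label{nak}
Let $A$ be a Koszul regular algebra of dimension $d\geq2$. Let $(\sigma,E)$ define a trimmed double extension of $A$ with $\deg y_i=1$, and let $\delta$ be a $\sigma$-derivation of degree one.
\begin{enumerate}
\item[(a)] If $\delta$ is the derivation of a double extension, then its class is fixed by $\nu$.
\item[(b)] If its class is fixed by $\nu$, then there are $\tau_1,\tau_2\in A_1$ such that $r=\y^\T E\y-\tau_1y_1-\tau_2y_2$ satisfies $rx-\beta(x)r\in A$ for all $x\in A_1$, as a consequence of the relations $\y a=\sigma(a)\y+\delta(a)$.
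\end{enumerate}
\end{theorem}

Several earlier works are close to ours. The automorphism $\nu$ was computed in \cite{ZVZ}. Superpotentials of given Ore and double extensions are described in \cite{SG,CSW}. Here we go in the opposite direction and use a superpotential to produce the tail. Theorem \ref{nak}(a) is in the spirit of the theorem that Nakayama automorphisms act trivially on Hochschild cohomology \cite{Su}. General PBW conditions for double extensions appear in \cite{SW}, and first order deformations of known four-dimensional families are computed in \cite{BILN}. The use of a curve and a line bundle in Section \ref{pairs} follows ideas of \cite{ATV,VdB}.

Ingalls \cite{In} has classified, by computer and in characteristic zero, the four-dimensional Koszul regular domains whose Nakayama automorphism avoids certain strata. The scalar automorphisms are among those excluded, and $\nu$ is scalar in eight of our eleven cases. We do not claim that each individual algebra on our list is new. As in \cite{ZZ2}, iterated Ore extensions are not listed, and we do not determine all isomorphisms between members of the list.

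Section \ref{defs} fixes notation, and Section \ref{naksec} proves Theorem \ref{nak}. The pairs $(\sigma,E)$ and the derivations are classified in Sections \ref{pairs} and \ref{ders}. Theorem \ref{main} and Proposition \ref{new} are proved in Section \ref{tails}.

\section{Definitions}\label{defs}

The field $k$ is as in Theorem \ref{main}, and ``regular'' means Artin--Schelter regular. Let $A$ be Koszul and regular. Put $X=A_1$, $Y=ky_1+ky_2$ and $U=X\oplus Y$.

A \emph{pair} $(\sigma,E)$ consists of a graded homomorphism $\sigma=(\sigma_{ij}):A\to M_2(A)$ and a matrix $E\in GL_2(k)$ subject to two conditions. First, the map
\[
\Sigma:Y\otimes X\to X\otimes Y,\qquad y_i\otimes x\mapsto\textstyle\sum_j\sigma_{ij}(x)\otimes y_j,
\]
is bijective. Second, there is an automorphism $\beta$ of $A$ with
\begin{equation}\label{det}
\textstyle\sum_{i,j}E_{ij}\,\sigma_{ii'}\sigma_{jj'}=E_{i'j'}\,\beta\qquad(i',j'=1,2).
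\end{equation}
We write $r_Y=\y^\T E\y$.

A \emph{$\sigma$-derivation} is a linear map $\delta:A\to A^{\oplus2}$, always of degree one, such that $\delta(aa')=\sigma(a)\delta(a')+\delta(a)a'$. Let $F_\delta$ be generated over $A$ by $y_1,y_2$ subject only to $\y a=\sigma(a)\y+\delta(a)$. It is free over $A$ on the words in $y_1,y_2$. The double extensions with data $(\sigma,E,\delta)$ are the algebras $F_\delta/(r)$, where $r=r_Y-\tau_1y_1-\tau_2y_2-\tau_0$ is homogeneous and
\begin{equation}\label{normal}
rx=\beta(x)r\quad\text{in }F_\delta\qquad(x\in X).
\end{equation}
This restates \cite[Lemma 1.10, Propositions 1.11 and 1.13]{ZZ1} in a basis-free way; see also \cite{CLM}. A double extension $B$ is free over $A$ on both sides and is regular \cite[Theorem 0.2]{ZZ1}. For the filtration by $y$-degree we have $\gr F_\delta=F_0$ and $\gr B=B_0$.

For $c\in X^{\oplus2}$, the \emph{translation} $\y\mapsto\y+c$ adds to $\delta$ the inner derivation $\delta^c(a)=ca-\sigma(a)c$. Let $\Hh^0(\sigma)$ and $\Hh^1(\sigma)$ be the kernel and the cokernel of $c\mapsto\delta^c$.

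\begin{lemma}\label{unique}
If $r$ and $r'$ both satisfy \eqref{normal}, then $r-r'=c^\T E\y+f$ with $c\in\Hh^0(\sigma)$ and $f\in A_2$.
\end{lemma}

\begin{proof}
Write $r-r'$ in this form with $c\in X^{\oplus2}$. By \eqref{det}, the coefficient of $y_{j'}$ in $(r-r')x-\beta(x)(r-r')$ is $\sum E_{ij}\delta^c_i(\sigma_{jj'}x)$. Also by \eqref{det}, the block operator $(\sigma_{jj'})$ on $X^{\oplus2}$ is invertible. So the vectors $(\sigma_{1j'}x,\sigma_{2j'}x)$ span $X^{\oplus2}$, and $\delta^c=0$.
\end{proof}

A pair is \emph{triangular} if $\sigma_{12}=0$ and $E_{22}=0$ in some basis of $Y$. This holds exactly when $B$ is an iterated Ore extension of $A$ in variables of degree one; compare \cite[Proposition 3.5]{ZZ2}.

Suppose that $A$ has dimension two. It is then a twist of the polynomial ring $S=k[x_1,x_2]$ by some $\theta\in GL(X)$, with product $f*f'=f\,\theta^{\deg f}(f')$. Its relation is
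\[
r_X=\theta x_1\otimes x_2-\theta x_2\otimes x_1 .
\]
We may take $\theta=\diag(q,1)$, which gives $x_2x_1=qx_1x_2$, or $\theta$ unipotent, which gives the Jordan plane $x_2x_1=x_1x_2+x_1^2$. An element $g\in GL(X)$ is an automorphism of $A$ exactly when $g\theta=\pm\theta g$. A linear map $\sigma:X\to M_2(X)$ extends to a homomorphism exactly when
\begin{equation}\label{alpha}
(\sigma\otimes\sigma)(r_X)=\alpha\,r_X\quad\text{in }M_2(X\otimes X)
\end{equation}
for some $\alpha\in M_2(k)$. For a pair, $\alpha$ is invertible. We write $\sigma(x_s)=\sum_tM_{st}x_t$ with $M_{st}\in M_2(k)$.

\section{The Nakayama automorphism}\label{naksec}

For a quadratic algebra $D$ with generating space $V$ and relation space $R$, put $\Omega_j(D)=\bigcap_a V^{a}\otimes R\otimes V^{j-a-2}$, where exponents denote tensor powers. If $D$ is Koszul, its Hilbert series determines $\dim\Omega_j(D)$. Suppose $D$ is Koszul and regular of dimension $n$. Then $\Omega_n(D)$ is spanned by one tensor $w$, the \emph{superpotential}. It is nondegenerate in each factor and is fixed by
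\[
\rho(u_1\otimes\cdots\otimes u_n)=(-1)^{n-1}\nu_D(u_n)\otimes u_1\otimes\cdots\otimes u_{n-1}
\]
for a unique graded automorphism $\nu_D$ \cite{DV,MS}. We call $\nu_D$ the Nakayama automorphism; some authors use its inverse.

Let $A$ have dimension $d$ and superpotential $w_A$, and put $n=d+2$. The algebras $F_0$ and $B_0$ are twisted tensor products of Koszul algebras. Hence they are Koszul, and so are their filtered deformations $F_\delta$ and $B$ \cite[Chapter 4]{PP}. By dimension count, $\gr\Omega_j(F_\delta)=\Omega_j(F_0)$, and likewise for $B$. The space $\Omega_{d+1}(F_0)$ has dimension two and lies in $y$-degree one. The superpotential $w_0$ of $B_0$ has $y$-degree two. Its components are obtained from $r_Y\otimes w_A$ by moving the factors $Y$ to the right by means of $-\Sigma$.

The automorphism $\nu=\nu_{B_0}$ preserves $X$ and $Y$. Write $\nu(\y)=\Lambda^{-1}\y$. Then $\nu$ acts on $\sigma$-derivations by
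\begin{equation}\label{action}
\nu\cdot\delta=\Lambda\,\nu\delta\nu^{-1},\qquad\text{so that}\qquad \nu\cdot\delta^c=\delta^{\Lambda\nu(c)} .
\end{equation}
The assignment $x\mapsto\nu x$, $\y\mapsto\Lambda^{-1}(\y+c)$ defines an automorphism of $F_\delta$ exactly when $\nu\cdot\delta-\delta=\delta^c$. Thus the class of $\delta$ is fixed if and only if $\nu$ lifts to a filtered automorphism $\tilde\nu$ of $F_\delta$.

\begin{proof}[Proof of Theorem \ref{nak}]
Let $R'\subset U^2$ be the relation space of $F_\delta$.

(a) The superpotential $w$ of $B$ has leading term $w_0$. Write $w=\sum\kappa_s\otimes x_s+\sum\pi_i\otimes y_i$, where the $x_s$ form a basis of $X$. The $\pi_i$ have $y$-degree at most one, and the parts of the $\kappa_s$ of $y$-degree two are linearly independent. Since $\rho w=w$ has no part of $y$-degree three, $\nu_B(X)=X$. Comparing parts of $y$-degree two gives $\gr\nu_B=\nu$. Finally, $R'$ consists of the relations of $B$ that lie in $X\otimes U+U\otimes X$, so $\nu_B$ preserves $R'$. Hence $\nu_B$ gives the required lift.

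(b) Let $\tilde\nu$ be a lift of $\nu$, and use it to define $\rho$ on $U^n$. Let
\[
\mathrm{pr}_j:U^n\to Z_j=U^{j-1}\otimes(U/X)\otimes U^{n-j}
\]
be the projection. The map $\rho$ induces maps $Z_1\to Z_2\to\cdots\to Z_n\to Z_1$ whose composite is $\tilde\nu^{\otimes n}$.

The element $\mathrm{pr}_1w_0$ of $(U/X)\otimes\Omega_{d+1}(F_0)$ is the leading term of a unique $z_1\in(U/X)\otimes\Omega_{d+1}(F_\delta)$. By uniqueness, $\tilde\nu^{\otimes n}$ fixes $z_1$. Hence $\rho$ permutes the elements $z_j=\rho^{j-1}z_1\in Z_j$ cyclically. We have $z_j=\mathrm{pr}_j(w_0+w_j)$ for some $w_j\in X^{j-1}\otimes Y\otimes X^{n-j}$. Put $w=w_0+w_1+\dots+w_n$. Then $\mathrm{pr}_jw=z_j$ for all $j$, and therefore
\begin{equation}\label{cyclic}
\rho w\equiv w\pmod{X^n}.
\end{equation}

Let $\bar w$ be the image of $w$ in $(U^2/R')\otimes U^d$. For $j\geq3$, the first two factors of $z_j$ lie in $R'$. So $\bar w\in(U^2/R')\otimes X^d$. The last $d$ factors of $z_1$ and of $z_2$ lie in $\Omega_d(F_\delta)$. So the image of $w$ in $(U^2/X^2)\otimes U^d$ lies in $(U^2/X^2)\otimes\Omega_d(F_\delta)$. Since $X^d\cap\Omega_d(F_\delta)=kw_A$, these two facts give
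\[
w\in r\otimes w_A+R'\otimes U^d+X^n
\]
for some $r=r_Y-\tau_1y_1-\tau_2y_2$. Applying $\rho$ and \eqref{cyclic}, we also get
\[
w\in X\otimes r\otimes X^{d-1}+U\otimes R'\otimes U^{d-1}+X^n .
\]
Multiply the first three factors in $F_\delta$ and compare the two expressions. As $w_A$ is nondegenerate, $rX\subset Xr+A_3$. The terms of $y$-degree two then show that $rx-\beta(x)r\in A_3$.
\end{proof}

\begin{lemma}\label{nuformula}
If $d=2$, then $\nu|_X=\beta\theta^2/\det\theta$ and $\Lambda=-(E^\T)^{-1}E\alpha$. In particular, $\Lambda=\diag(p^{-1},p)\alpha$ if $r_Y=y_2y_1-py_1y_2$, and $\Lambda=-\alpha$ if $E$ is diagonal.
\end{lemma}

\begin{proof}
Write $r_X=\sum a_s\otimes a_s'$. The components of $w_0$ of shapes $XYYX$ and $YXXY$ are $\sum\beta a_s\otimes r_Y\otimes a'_s$ and $\sum E_{ij}y_i\otimes r_X\otimes(\alpha\y)_j$. The first equals $\rho(r_Y\otimes r_X)$, and $\rho$ sends the second to $r_Y\otimes r_X$. These two identities are the stated formulas. Compare \cite{ZVZ}.
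\end{proof}

\section{A classification of $(\sigma,E)$}\label{pairs}

From now on $d=2$, and $h$ denotes a nonzero scalar. Call a line $ky\subset Y$ \emph{special} if $yX=Xy'$ in $B_0$ for some $y'\in Y$. Special lines in $X$ are defined in the same way. The roles of $X$ and $Y$ are symmetric, since $\Sigma^{-1}$ makes $B_0$ a trimmed double extension of $k\langle Y\rangle/(r_Y)$.

\subsection{Case one: $Y$ has a special line}

There are two types.

\smallskip\noindent
\textbf{Type I.} Here $\sigma=\diag(g_1,g_2)$ and $r_Y=y_1^2+y_2^2$, where $g_1\neq g_2$ are graded automorphisms of $A$ with $g_1^2=g_2^2$.

\smallskip\noindent
\textbf{Type II.} Here $\theta=\diag(q,1)$ and $\sigma|_X=\sm{0&b\\b'&0}$, where $b\in GL(X)$ and $b'=\theta^{-1}b\theta$. Let $b_0$ and $b_1$ be the diagonal and antidiagonal parts of $b$. If $q=-1$, both are required to be nonzero. There are six possibilities.
\[
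\begin{array}{c|c|c|c|c}
 &q&b&r_Y&p^2\\\hline
\mathrm{II}_1&q=-1&b_0\text{ scalar}&y_2y_1-py_1y_2&1\\
\mathrm{II}_2&q=-1&\tr b_0=0,\ b_0^2=b_1^2&y_2y_1-py_1y_2&-1\\
\mathrm{II}_3&q=-1&\tr b_0=0&y_1^2+py_2^2&1\\
\mathrm{II}_4&q=-1&b_0\text{ scalar},\ b_0^2=-b_1^2&y_1^2+py_2^2&-1\\
\mathrm{II}_5&q^2=-1&b_0=0&y_2y_1-py_1y_2&-1\\
\mathrm{II}_6&q^2=-1&b_0=0&y_1^2+py_2^2&1
\end{array}
\]

\begin{lemma}\label{caseone}
If $Y$ has a special line, then the pair is triangular or of type \textup I or \textup{II}.
\end{lemma}

\begin{proof}
Suppose $yx=b(x)y'$ for all $x\in X$. Then $b$ is invertible. Moving $y$ through $r_X=\sum a_s\otimes a_s'$ gives $\sum b(a_s)\otimes\Sigma(y'\otimes a_s')=r_X\otimes y''$ for some $y''\in Y$. So $ky'$ is special too, and $ky\mapsto ky'$ is a self-map of the set of special lines.

Suppose this map has a fixed line. Then we may assume $\sigma_{12}=0$. If the pair is not triangular, then $E_{22}\neq0$, and adding a multiple of $y_1$ to $y_2$ makes $E_{21}=0$. Now \eqref{det} with $(i',j')=(2,1)$ gives $\sigma_{22}\sigma_{21}=0$. Thus $\sigma=\diag(g_1,g_2)$, and $g_1\neq g_2$ because the pair is not triangular. Equation \eqref{det} becomes $E_{ij}g_ig_j=E_{ij}\beta$, which gives type I.

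Suppose there is no fixed line. Choose $y_1,y_2$ spanning distinct special lines, with $y_1x=b(x)y_1'$ and $y_2x=b'(x)y_2'$. If $b$ and $b'$ were proportional, $\sigma|_X$ would be $b$ times a constant matrix, and there would be a fixed line. So they are not proportional, and there is no third special line. We may therefore take $y_1'=y_2$ and $y_2'=y_1$.

Equation \eqref{alpha} says that $b'=\theta^{-1}b\theta$ and $b=\theta^{-1}b'\theta$ in $PGL_2$. Thus $\theta^2$ centralizes $b$ in $PGL_2$, while $\theta$ does not. Hence either $q=-1$ and $b_0,b_1\neq0$, or $q^2=-1$ and $b_0=0$. Rescale $y_2$ so that $b'=\theta^{-1}b\theta$ in $GL_2$. By \eqref{det}, $E$ is antidiagonal or diagonal, and accordingly
\begin{equation}\label{IIbeta}
b'b=p^2bb',\quad\beta=-p\,bb',\qquad\text{or}\qquad b^2=p^2b'^2,\quad\beta=p^{-1}b^2 .
\end{equation}
For $q=-1$ we have $b'=b_0-b_1$, and comparing diagonal and antidiagonal parts gives the first four rows. For $q^2=-1$ we have $b'b=-bb'$ and $b'^2=b^2$, which gives the last two.
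\end{proof}

\subsection{Case two: only $X$ has a special line}

There is one type.

\smallskip\noindent
\textbf{Type III.} Here $q=\pm1$, $K=h\diag(1,q)$, and
\begin{equation}\label{KNH}
\sigma(x_1)=Kx_1,\qquad\sigma(x_2)=K(Nx_1+Hx_2),
\end{equation}
with one of the following sets of data.
\[
\begin{array}{c|c|c|c|c}
 &H&N&r_Y&\text{condition}\\\hline
\mathrm{III}_1&\diag(p,p^{-1})&\sm{0&1\\1&0}&y_2y_1-py_1y_2&p^2\neq0,1\\[2pt]
\mathrm{III}_2&\diag(p,p^{-1})&\sm{0&1\\1&0}&y_1^2-py_2^2&p^2=-1\\[2pt]
\mathrm{III}_3&\sm{1&0\\-2&1}&\sm{0&1\\0&-1}&y_2y_1-y_1y_2-y_1^2&q=1
\end{array}
\]

\begin{lemma}\label{casetwo}
If $X$ has a special line and $Y$ has none, then the pair is of type \textup{III}.
\end{lemma}

\begin{proof}
If $X$ had two special lines, the $M_{st}$ would lie in the span of two invertible matrices. An eigenvector of their quotient would then give a special line in $Y$. So $X$ has only one. Apply Lemma \ref{caseone} with $X$ and $Y$ exchanged. Types I and II have two special lines, so the triangular alternative holds. This gives \eqref{KNH} for some matrices $K,N,H$ with $K,H$ invertible, together with a relation $x_2x_1=qx_1x_2+q'x_1^2$. We may assume $q'=0$ or $q=q'=1$. As $Y$ has no special line, $N=(n_{ij})$ and $H$ have no common eigenvector. Equation \eqref{alpha} gives
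\[
KH=HK,\qquad K^{-1}NK=qN+q'(1-H),\qquad\alpha=K^2H .
\]

Suppose $q=q'=1$, and put $e=H-1\neq0$. Taking traces gives $\tr e=\tr e^2=0$, so $e$ is nilpotent. Then $K$ is proportional to $1+se$ for some $s$, and $s[N,e]=-e$. So $N$ preserves $\ker e$, a contradiction. Hence $q'=0$.

If $q=1$, then $K$ commutes with $N$ and $H$, so it is scalar. If $q\neq1$, then conjugation by $K$ has the eigenvalue $q$, so $K$ has distinct eigenvalues. Diagonalize $K$. Then $H$ is diagonal and $n_{12}n_{21}\neq0$. It follows that $q=-1$, $K=h\diag(1,-1)$ and $n_{11}=n_{22}=0$.

Equation \eqref{det} says that
\[
K^\T EK,\qquad H^\T EH,\qquad EN+N^\T EH
\]
are multiples of $E$. When $q=1$, adding a multiple of $x_1$ to $x_2$ changes $N$ by an arbitrary multiple of $1-H$.

Let $H=\diag(h_1,h_2)$, where necessarily $h_1\neq h_2$, and rescale so that $n_{12}=n_{21}=1$. The second condition makes $E$ antidiagonal, or diagonal with $h_2=-h_1$. If $E=\sm{0&-p\\1&0}$, the third condition gives $h_1=p$, $h_2=p^{-1}$ and $n_{11}(1-h_2)=n_{22}(1-h_1)$. If $E=\diag(1,-p)$, it gives $h_1=p$, $h_2=p^{-1}$ and $n_{11}(1+h_1)=n_{22}(1+h_2)$; here $p^2=-1$. In both cases the diagonal part of $N$ is a multiple of $1-H$, so we may assume that it vanishes. We obtain $\mathrm{III}_1$ and $\mathrm{III}_2$.

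If $H$ is not diagonalizable, then $q=1$, and we may take $H=h_0\sm{1&0\\-2&1}$ and $n_{12}=1$. The second condition gives $E=\sm{e_0&-1\\1&0}$ up to a scalar. The third gives $h_0=1$, $e_0=-1$ and $\tr N=-1$. Adding multiples of $y_1$ to $y_2$ and of $x_1$ to $x_2$ makes $n_{11}=n_{21}=0$. This is $\mathrm{III}_3$.
\end{proof}

\subsection{Case three: there are no special lines}

The last type consists of four families from \cite[Section 4]{ZZ2}.

\smallskip\noindent
\textbf{Type IV.} Here $\theta=\diag(q,1)$ and $r_Y=y_2y_1-py_1y_2$. The block matrix $(M_{st})$ is $h$ times one of
\[
\CC:\begin{pmatrix}-1&1&p^2&-p\\-p&p&-2p^2&-p\\-p&1&1&-p\\-p&1&p^2&-1\end{pmatrix},\qquad
\FF:\begin{pmatrix}-1&1&-p&-1\\-p&p&p&1\\-p&1&1&1\\-p&1&-p&-p\end{pmatrix},
\]
\[
\II:\begin{pmatrix}-q&1&-q&-q\\1&q&q&-q\\1&1&1&-q\\-1&1&-q&-1\end{pmatrix},\qquad
\RR:\begin{pmatrix}1&1&1&0\\0&0&1&0\\0&1&0&0\\0&-1&-1&1\end{pmatrix}.
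\]
For any pair, define a matrix over the commutative ring $S$ by
\[
W=\sigma(x_1)\,\theta x_2-\sigma(x_2)\,\theta x_1 .
\]
Let $Jx_1=x_2$ and $Jx_2=-x_1$. The parameters and invariants of the four families are as follows, with $\det W$ given up to a nonzero scalar.
\[
\begin{array}{c|c|c|c|c}
&\text{parameters}&\alpha/h^2&\beta/h^2&\det W\\\hline
\CC&q=p,\ p^2+p+1=0&-3\diag(1,p)&-3\diag(p,1)&x_2(x_1^3-x_2^3)\\
\FF&q=p^2=-1&2\diag(-1,1)&-2p&x_1x_2(x_1^2-x_2^2)\\
\II&q^2=p=-1&-2q&2\diag(1,-1)&x_1^4+x_2^4\\
\RR&q=p=-1&\sm{0&1\\-1&0}&J&0
\end{array}
\]

In each family the $M_{st}$ span a space of dimension at least three. Moreover $M_{11},M_{22}$ have no common eigenvector, and neither do $\sigma_{11},\sigma_{22}$. By Lemmas \ref{caseone} and \ref{casetwo}, there are no special lines. Up to changes of basis and the factor $h$, these families represent at least five different pairs. Indeed, the orders of $p$ and $q$ distinguish the four families. The two values of $p$ in $\CC$ are also distinguished, because $\det W$ singles out $x_2$ among the two normal elements $x_1,x_2$ of $A$.

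\begin{lemma}\label{casethree}
A pair without special lines is of type \textup{IV}.
\end{lemma}

\begin{proof}
It suffices to show that there are at most five such pairs, up to changes of basis and scaling of $\sigma|_X$.

\emph{Step 1: a curve with two automorphisms.}
Let $\theta$ and $\nu$ act on $X^*$ by transposition. Write $r_X=\sum a_s\otimes a'_s$, and for $u,v\in X^*$ put $M(u,v)=\sum\sigma(a_s)(u)\,a_s'(v)\in M_2(k)$. In $A$, the product of $x$ and $\theta^{-1}x'$ is symmetric in $x,x'\in X$. Applying $\sigma$ gives
\begin{equation}\label{phi}
M(u,v)M(\theta u,\theta v')=M(u,v')M(\theta u,\theta v).
\end{equation}
The matrix $-EM$ is the $YXYX$ component of $w_0$, so $\rho^2w_0=w_0$ gives
\begin{equation}\label{psi}
M(u,v)^\T E^\T=E\,M(v,\nu u)\Lambda^{-1}.
\end{equation}
If $0\neq x\in X$, then $\det\sigma(x)\neq0$ in $S$, because right multiplication by $x$ is injective on $B_0$. Together with \eqref{psi}, this shows that $\det M=0$ defines a curve $C\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(2,2)$ containing no fibre of either projection. Taking determinants in \eqref{phi} and \eqref{psi}, we see that
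\[
\phi(u,v)=(\theta u,\theta v),\qquad\psi(u,v)=(v,\nu u)
\]
preserve $C$. They commute, since $\nu\theta=\pm\theta\nu$.

As $X$ has no special line, $M$ vanishes nowhere. So the cokernel $\cL$ of $M:\mathcal O(-1,-1)^2\to\mathcal O^2$ is a globally generated line bundle of degree two on $C$. Suppose it had degree zero on a component of bidegree $(1,1)$. Then $\eta M$ would vanish on that component for a constant row $\eta\neq0$. Its two entries would be proportional, giving a special line in $Y$. Hence $\cL$, $\cL_1=\mathcal O_C(1,0)$ and $\cL_2=\mathcal O_C(0,1)$ have the same degree on each component.

By \eqref{phi}, the matrices $M(u,v')$, for $v'\in X^*$, induce a surjection $\phi^*\cL\otimes X^*\to\cL\otimes\cL_1$. At the point $(u,v)$ it kills $v'=v$. Therefore $\phi^*\cL\otimes\cL_2\cong\cL\otimes\cL_1$. By \eqref{psi}, $\psi^*\cL$ is the cokernel of $M^\T$, which is $\cL^{-1}\otimes\cL_1\otimes\cL_2$. In $\Pic^0C$ put $s=\cL-\cL_1$ and $t=\cL_1-\cL_2$, and write $\zeta=\phi^*$. We have $t\neq0$, because $H^0(\mathcal O_C(1,-1))=0$. Thus
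\begin{equation}\label{pic}
(\zeta-1)s=t\neq0,\qquad(\zeta-1)^2s=0,\qquad\psi^*s=-s .
\end{equation}

\emph{Step 2: there are at most five tuples $(C,\cL_1,\cL,\phi,\psi)$.}
By \eqref{pic}, $\Pic^0C$ is not the additive group, and $\zeta$ has order $2$, $3$ or $4$. So $C$ is smooth, or irreducible and nodal, or a union of two $(1,1)$-curves meeting transversally.

Suppose $C$ is irreducible and $\zeta$ has order $2$ or $4$. In the first case $s$ has order four, which forces $\psi^*=-1$. So in both cases $\psi^*$ is a power of $\zeta$. Then $\psi$ is a power of $\phi$ followed by translation by some $a\in\Pic^0C$. Since $\psi$ commutes with $\phi$, we have $\zeta a=a$, and so $2a=0$. But then $\psi^*\cL_1=\cL_1$, contradicting $t\neq0$.

Suppose $\zeta$ has order three. Then $C$ is smooth with $j=0$. The point $s$ has order three and is not fixed by $\zeta$, so $\psi^*=-1$. The unique fixed point of $\phi\psi$ is fixed by both $\phi$ and $\psi$; take it as origin. There are two choices of $\phi$. The bundle $\cL_1$ corresponds to one of the two nonzero fixed points of $\phi$, and $\psi$ exchanges these. The three solutions of $(\zeta-1)s=t$ are permuted cyclically by $\phi$. So this case gives at most two tuples.

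Finally, suppose $C$ is reducible. Then $\Pic^0C=k^\times$, and both $\zeta$ and $\psi^*$ are inversion. The element $s$ has order four and $t=-1$. Choose affine coordinates independently on the two factors so that the components are $v=u$ and $v=\kappa u$. Then $t=\kappa^{\pm1}$, so $\kappa=-1$. The automorphisms of $C$ preserving both projections are $(u,v)\mapsto(\lambda u^e,\pm\lambda v^e)$ with $e=\pm1$. Such a map acts on $\Pic^0C$ by the exponent $\pm e$, and the flip acts trivially. Hence
\[
\phi=(\lambda u,-\lambda v)\ \text{ or }\ (\lambda/u,\lambda/v),\qquad
\psi=(\mu v,-\mu u)\ \text{ or }\ (\mu/v,\mu/u).
\]
The first $\phi$ never commutes with the first $\psi$, and it commutes with the second when $\lambda^2=-1$. The second $\phi$ commutes with the first $\psi$ when $\mu^2=1$, and with the second when $\lambda^2=\mu^2$. Each of these three possibilities is a single class under conjugation by $(\lambda' u,\pm\lambda' v)$ and $(1/u,1/v)$. The two values of $s$ are exchanged by $\phi$. So this case gives at most three tuples.

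\emph{Step 3: the tuple determines the pair.}
We have $X=H^0(\cL_1)$. The first projection is given by $\cL_1$, and the second is its composite with $\psi$. The map $\phi$ determines $\theta$ up to a scalar, and hence $A$. The bundle $\cL$ determines $M$ up to left and right multiplication by constant matrices. After changing a basis of $Y$, two pairs with the same tuple therefore have matrices $M$ and $MP$. Comparing \eqref{phi} for the two shows that $P$ commutes with $M(u,v')^{-1}M(u,v)$ whenever this is defined. So $P$ preserves $\ker M$ at every point of $C$. The image of $M$ varies along $C$, since $\deg\cL>0$. By \eqref{psi}, so does the kernel. Hence $P$ is scalar.

If $E$ and $E'$ both occur with $M$, then \eqref{psi} shows that $E^{-1}E'$ preserves the image of $M$ at every point of $C$. So it is scalar too.
\end{proof}

\section{A classification of $\delta$}\label{ders}

\begin{proposition}\label{h1}
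For a pair of type \textup{I--IV}, the space $\Hh^1(\sigma)^\nu$ is given by Table \ref{table}. It is zero in all cases not listed.
\end{proposition}

\begin{table}[ht]
\[
\begin{array}{c|l|l|c}
\text{type}&\text{condition}&\text{derivations}&\dim\\\hline
\mathrm I&\text{none}&\delta_i\in V(g_i)&\leq4\\
\mathrm{II}_1&\det b=1&c(s,t)&2\\
\mathrm{II}_3&g\text{ has eigenvalues }1,\lambda;\ \lambda^2=-p&c(s,0)&1\\
\mathrm{II}_4&\det b=1&c(s,-ps)&1\\
\mathrm{II}_5&g^4=1&c(s,\mu^2s)&1\\
\mathrm{III}_1,\mathrm{III}_3&q=h=1&\delta x_1=0,\ \delta x_2\text{ arbitrary}&2\\
\mathrm{III}_1&q=-1,\ h^2=1&\delta x_1=0,\ \delta x_2=x_1^2v,\ Kv=-v&1\\
\mathrm{III}_1&p^2=h^2=-1&c=vx_2^2/x_1,\ qKHv=v&\leq2\\
\FF&4h^4=-1&\eqref{fixedpoles},\ \eqref{orbit}&1\\
\II&4h^4=-1&\eqref{orbit}&1\\
\RR&h=\pm1&\eqref{Rdelta}&1
\end{array}
\]
\caption{The invariant classes. An entry $c$ stands for $\delta^c$, and $v\in k^2$. The remaining notation is defined below. Type $\mathrm{II}_3$ is listed up to $y_2\mapsto-y_2$.}\label{table}
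\end{table}

The proof occupies this section. We use Lemma \ref{nuformula} throughout. Note that if $\nu^j|_X$ and $\Lambda^j$ are scalars, then by \eqref{action} $\nu^j$ acts on $\Hh^1(\sigma)$ as their product.

\subsection{Type I}

For an automorphism $g$ of $A$, let $V(g)$ be the span of the following $g$-derivations. They are taken over all bases of $X$ in which $A$ and $g$ have the stated form.
\begin{enumerate}
\item[(i)] If $x_2x_1=qx_1x_2$ and $g=\diag(-q^2,q)$, the derivation $x_1\mapsto x_2^2$, $x_2\mapsto0$.
\item[(ii)] If $x_2x_1=-x_1x_2$ and $g$ exchanges $x_1$ and $x_2$, the derivation sending both $x_1$ and $x_2$ to $x_1x_2$.
\end{enumerate}
Thus $\dim V(g)\leq1$, except in case (i) with $q^3=-1$. There the basis $x_2,x_1$ also qualifies, and the dimension is two.

\begin{lemma}\label{typeI}
The space $V(g)$ maps bijectively onto the space of classes of $g$-derivations on which $\partial\mapsto g\partial g^{-1}$ acts as $-1$. Every $\partial\in V(g)$ satisfies $g\partial=-\partial g$ and $\partial^2=0$.
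\end{lemma}

\begin{proof}
Since $g\theta=\pm\theta g$, there are three cases.

First let $\theta$ and $g=\diag(\lambda_1,\lambda_2)$ be diagonal. We may split $(\partial x_1,\partial x_2)$ by multidegree. The part $(x_2^2,0)$ is a derivation when $\lambda_2=q$, and its eigenvalue is $\lambda_2^2/\lambda_1$. It is not inner, and it gives (i). The part $(sx_1^2,tx_1x_2)$ has eigenvalue $\lambda_1$. If $\lambda_1=-1$, subtracting an inner derivation makes $s=0$, and then the relation of $A$ gives $2qt=0$. The other two parts are symmetric to these.

Next suppose $g$ and $\theta$ commute and one of them is not diagonalizable. Then each has a single eigenvalue, and that of $g$ must be $-1$. A common eigenvector $x_1$ is normal, and $a\mapsto ax_1+x_1a$ is a bijection $A_j\to x_1A_j$. Applying $\partial$ to the relation of $A$ gives $2x_2\partial x_1\in x_1A$. So $\partial x_1\in x_1X$, and we may assume $\partial x_1=0$. Then $(\partial x_2)x_1+x_1\partial x_2=0$, whence $\partial=0$.

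Finally suppose $g\theta=-\theta g$. Then $q=-1$, and $g^2$ is a scalar, which must be $1$. So we may assume that $g$ exchanges $x_1$ and $x_2$, and that $\partial x_2=-g\partial x_1$. The derivation condition says that $\partial x_1=s(x_1^2+x_2^2)+tx_1x_2$. The inner derivations of this form come from multiples of $x_1-x_2$, and are those with $t=2s$. This gives (ii).

It remains to check $\partial^2=0$ on generators. In (ii), $\partial(x_1x_2)=x_2x_1x_2+x_1x_2^2=0$. In (i), the assertion is clear unless $q^3=-1$, and then $\partial(x_1^2)$ and $\partial(x_2^2)$ are multiples of $1+q^3$.
\end{proof}

For a pair of type I, the coefficient of $y_i$ in $ra-\beta(a)r$ is
\[
(g_i\delta_i+\delta_ig_i)(a)-\tau_ig_i(a)+g_i^2(a)\tau_i .
\]
If the class of $\delta$ is fixed by $\nu$, then Theorem \ref{nak}(b) shows that $g_i\delta_ig_i^{-1}+\delta_i$ is inner. So we may take $\delta_i\in V(g_i)$. Conversely, if $\delta_i\in V(g_i)$, then $r=y_1^2+y_2^2$ satisfies \eqref{normal}, and the class is fixed by Theorem \ref{nak}(a). This proves the first row.

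\subsection{Derivations as polar parts}

From here to the end of Subsection \ref{CFI}, juxtaposition of forms denotes the commutative product. Let $Q$ be the graded ring of homogeneous rational functions in $x_1,x_2$. With the product $*$ it contains $A$. For $c\in Q_1^{\oplus2}$, the inner derivation $\delta^c:A\to Q^{\oplus2}$ satisfies
\begin{equation}\label{polar}
\delta^c(x)=c\,\theta x-\sigma(x)\,\theta c,\qquad
\delta^c(x_2)\,\theta x_1-\delta^c(x_1)\,\theta x_2=W\,\theta c .
\end{equation}
We write $\equiv$ for congruence modulo polynomials.

\begin{lemma}\label{poles}
If $\det W\neq0$, then every $\sigma$-derivation is $\delta^c$ for a unique $c\in Q_1^{\oplus2}$. Hence $\Hh^0(\sigma)=0$, and $\Hh^1(\sigma)$ is the space of polar parts $c$ with $c\,\theta x\equiv\sigma(x)\,\theta c$ for all $x\in X$.
\end{lemma}

\begin{proof}
Given $\delta$, define $c$ by the second formula in \eqref{polar}. Then $\delta-\delta^c$ has the form $x\mapsto c'*x$ on $X$. Applying this derivation to $r_X$ gives $W\theta c'=0$, so $c'=0$.
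\end{proof}

The condition on $c$ can be imposed separately on each $\theta$-orbit in $\mathbb P^1$.

\subsection{Type II}

Put $g=b\theta^{-1}$, which is not a scalar. The matrix $W$ is antidiagonal with $\det W\neq0$, and $\alpha=(\det b)\diag(1,q^2)$. With $e=\theta c_2$, the condition of Lemma \ref{poles} reads
\begin{equation}\label{IIpoles}
c_1x\equiv g(x)\,e,\qquad e\,x\equiv g(x)\,\theta^2c_1\qquad(x\in X).
\end{equation}
In particular, $c_1$ determines the class of $c$. Given a basis $\ell,m$ of $X$ and a nonzero scalar $\mu$, define $c(s,t)$ by
\[
c_1=s\,\frac{m^2}{\ell}+t\,\frac{\ell^2}{m},\qquad
\mu\,\theta c_2=s\,\frac{m^2}{\ell}-t\,\frac{\ell^2}{m}.
\]

Let $q=-1$, and take $\mu=1$. Then \eqref{IIpoles} says that $(c_1\pm e)(x\mp gx)\equiv0$ for all $x$. So each eigenvalue $\pm1$ of $g$ contributes one dimension to $\Hh^1(\sigma)$, and there is nothing else. The contribution is a simple pole of $c_1\pm e$, with denominator spanning the image of $1\mp g$.

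In $\mathrm{II}_1$ and $\mathrm{II}_4$ we have $\tr g=0$ and $g^2=\det b$. So we need $\det b=1$. Choose $\ell,m$ with $gm=m$ and $g\ell=-\ell$. Then $\Hh^1(\sigma)$ consists of all the $c(s,t)$. In $\mathrm{II}_1$ we have $\nu|_X=\Lambda=p$, so $\nu$ acts trivially. In $\mathrm{II}_4$, the operator $b^2$ anticommutes with $g$ and $\theta$, and $b^4=-1$. We take $\ell=-b^2m$. Here $\Lambda\nu(c)=p^{-1}b^2(c)$, so $c(s,t)$ is fixed exactly when $t=-ps$.

In $\mathrm{II}_2$ we have $\tr g^2=0$. If $\Hh^1(\sigma)\neq0$, then $g^4=1$ and $(\det b)^2=-1$. Hence $\nu^2|_X=-1$ and $\Lambda^2=1$, and no nonzero class is fixed.

In $\mathrm{II}_3$ we have $\tr g\neq0$, so at most one of $\pm1$ is an eigenvalue. Changing the sign of $y_2$ changes that of $g$, so we may assume the eigenvalues are $1,\lambda$. Let $\ell$ span the image of $1-g$, and complete it to a basis by any $m$. Then $\Hh^1(\sigma)$ consists of the $c(s,0)$. Since $\nu|_X=-\lambda/p$ and $\Lambda=\lambda$, these are fixed exactly when $\lambda^2=-p$.

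Now let $q^2=-1$. Choose an eigenvector $m$ with $gm=\mu m$, and put $\ell=\theta^2m$, so that $g\ell=-\mu\ell$. The first congruence in \eqref{IIpoles} says that $c\equiv c(s,t)$ for some $s,t$. The second says that $t=\mu^2s$ and $s=\mu^2t$. So we need $\mu^4=1$. In $\mathrm{II}_5$ we have $\nu|_X=-p\mu^2/q$ and $\Lambda=-q\mu^2/p$, so $\nu$ acts trivially. In $\mathrm{II}_6$ we have $\nu^2|_X=1$ and $\Lambda^2=-1$, so no nonzero class is fixed.

\subsection{Type III}

Here $W=x_1K\bigl((1-qH)x_2-qNx_1\bigr)$, and $\det W\neq0$. In $\mathrm{III}_1$ and $\mathrm{III}_3$ we have $\beta=qh^2$ and $\nu|_X=\Lambda=h^2$, so $\nu$ acts as $h^4$. In $\mathrm{III}_2$ we have $\beta=h^2\diag(1,-1)$ and $\Lambda=-h^2H$, so $\nu^2$ acts as $-h^8$. The condition of Lemma \ref{poles} for $x=x_1$ is
\begin{equation}\label{IIIpoles}
x_1(q-K\theta)c\equiv0 .
\end{equation}
A simple pole $c=vx_2^2/x_1$ satisfies the conditions for both $x_1$ and $x_2$ exactly when $qKHv=v$.

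If $q=h=1$, then $\delta^cx_1=0$ for every $c$, and $\delta x_2$ may be prescribed arbitrarily. So $\dim\Hh^1(\sigma)=6-4=2$.

Let $q=-1$ and $h^2=1$. The matrix $W/x_1$ is invertible at $x_1=0$, so $c$ has at most a simple pole there. There is none, as $-KH$ does not have the eigenvalue $1$. The other two zeros of $\det W$ are simple and are exchanged by $\theta$. By \eqref{IIIpoles}, the residue at one determines the residue at the other, so $\dim\Hh^1(\sigma)\leq1$. If $Kv=-v\neq0$, then $\delta x_1=0$, $\delta x_2=x_1^2v$ defines a derivation. It is not inner, because $((1+H)x_2+Nx_1)e=x_1^2v$ has no solution $e\in X^{\oplus2}$.

In all other cases $q-K\theta$ is invertible and preserves $x_1^{-1}S^{\oplus2}$, as does its inverse. By \eqref{IIIpoles}, $c\equiv vx_2^2/x_1$ with $qKHv=v$. A nonzero $v$ is impossible in $\mathrm{III}_3$, and otherwise requires $h^2=p^{\pm2}$. Thus in $\mathrm{III}_1$ these classes are fixed exactly when $p^2=h^2=-1$.

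In $\mathrm{III}_2$, the above shows that $\Hh^1(\sigma)\neq0$ implies $h^4=1$. So no nonzero class is fixed.

\subsection{The families $\CC$, $\FF$ and $\II$}\label{CFI}

The zeros of $\det W$ are simple, so $\theta c$ has simple poles with residues in $\ker W$. At the two fixed points of $\theta$, Lemma \ref{poles} allows exactly
\begin{equation}\label{fixedpoles}
\begin{aligned}
c&=vx_1^2/x_2&&\text{with }M_{21}v=0,\ \ qM_{11}v=v,\\
c&=vx_2^2/x_1&&\text{with }M_{12}v=0,\ \ M_{22}v=qv .
\end{aligned}
\end{equation}
The other zeros $(x_1,x_2)=(z,1)$ form one orbit, whose length $n$ is the order of $q$. Let $v_z$ span $\ker W(z,1)$. Substitution gives $(zM_{21}+M_{22})v_z=h\,\gamma(z)\,v_{z/q}$, with the following data. The last column is the scalar by which $\nu$ acts on $\Hh^1(\sigma)$.
\[
\begin{array}{c|c|c|c|c|c}
&z&v_z^\T&\gamma(z)&\prod\gamma(z)&\nu\\\hline
\CC&z^3=1&(1,\ p/z)&1+p-pz-p^2/z&p(p-1)^3&9ph^4\\
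\FF&z^2=1&(1,\ pz)&1+p&2p&-4h^4\\
\II&z^4=-1&(1,\ -1-z-z^{-1})&q(1+z+z^{-1})-z^2&-4&-4h^4
\end{array}
\]
Comparing residues in $\delta^c(x_2)$, we find that the classes supported on this orbit are
\begin{equation}\label{orbit}
\theta c=\sum_z t_z\,v_z\,\frac{x_2^2}{x_1-zx_2},\qquad q\,t_{z/q}=h\,\gamma(z)\,t_z .
\end{equation}
They form a line if $h^n\prod\gamma(z)=1$, and they vanish otherwise.

For $\CC$, put $\kappa=h(p-1)$. A fixed class requires $\kappa^4=p$. A pole at $x_2=0$ has $v=(1,p)^\T$ and requires $\kappa=p^{-1}$. Poles on the orbit require $\kappa^3=p^{-1}$. Neither is compatible with $\kappa^4=p$, so $\Hh^1(\sigma)^\nu=0$.

For $\FF$, a pole at $x_2=0$ has $v=(1,p)^\T$ and occurs when $h=1/(1-p)$. A pole at $x_1=0$ has $v=(1,-p)^\T$ and occurs when $h=-1/(1-p)$. Poles on the orbit occur when $h=\pm1/(1+p)$. These are the four roots of $4h^4=-1$, and for each of them $\nu$ acts trivially.

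For $\II$, only \eqref{orbit} is possible. It occurs when $4h^4=-1$, and then $\nu$ acts trivially.

\subsection{The family $\RR$}

Here $W=h\,(x_1+x_2,\ x_2-x_1)^\T(x_2,\ x_1)$ is singular. By \eqref{polar}, any $c\in\Hh^0(\sigma)$ is a multiple of $(x_1,x_2)^\T$. For this vector, $\delta^c_1(x_2)=(1-h)x_1x_2$. So $\Hh^0(\sigma)=0$ unless $h=1$.

From now on products are again taken in $A$. We have $\nu|_X=-h^2J$ and $\Lambda=-\alpha$, so $\nu^2$ acts on derivations as $h^8$. We may therefore assume that $\epsilon=-h^4$ is $\pm1$. By averaging, a fixed class has a fixed representative. Being fixed means that $\delta_2=\epsilon J\delta_1J^{-1}$. Write
\[
\delta_1x_1=a_0x_1^2+a_1x_1x_2+a_2x_2^2,\qquad
\delta_1x_2=e_0x_1^2+e_1x_1x_2+e_2x_2^2 .
\]
The fixed inner derivations are spanned by those of $(x_2,-\epsilon x_1)^\T$ and $(x_1,\epsilon x_2)^\T$. The first has $e_2=1$, and we use it to make $e_2=0$. The second has $a_2=e_2=0$ and
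\begin{equation}\label{Rinner}
(a_0,a_1,e_0,e_1)=(1-h,\ h-h\epsilon,\ 0,\ 1-h\epsilon).
\end{equation}
By symmetry, the derivation condition reduces to $\delta_1(x_1x_2+x_2x_1)=0$. This says that $a_2=0$ and
\begin{gather*}
(h+1)e_0=0,\qquad a_0+h\epsilon a_1=(1-h+h\epsilon)e_1-he_0,\\
h\epsilon a_0+a_1=he_1+h\epsilon e_0 .
\end{gather*}
If $h^2\neq1$, the solutions are the multiples of \eqref{Rinner}. If $h=\pm1$, then $\epsilon=-1$ and the solutions form a plane. Modulo \eqref{Rinner}, this plane is spanned by
\begin{equation}\label{Rdelta}
\begin{aligned}
h=1:&\quad\delta x_1=(x_1^2+x_1x_2,\ 0)^\T,&&\delta x_2=(0,\ -x_1x_2-x_2^2)^\T;\\
h=-1:&\quad\delta x_1=(x_1^2,\ x_2^2)^\T,&&\delta x_2=(x_1^2,\ -x_2^2)^\T .
\end{aligned}
\end{equation}
This completes the proof of Proposition \ref{h1}.

\section{Tails and the main theorem}\label{tails}

\begin{proposition}\label{exist}
For a pair of type \textup{I--IV}, every class in $\Hh^1(\sigma)^\nu$ comes from a double extension.
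\end{proposition}

\begin{proof}
The zero class comes from $B_0$, and type I was settled after Lemma \ref{typeI}.

For $\RR$, rescale $\y$ so that $\delta$ is given by \eqref{Rdelta}. Put $r=y_1y_2+y_2y_1-t$, where
\begin{align*}
t&=x_2y_1-x_1y_2&&(h=1),\\
t&=(x_1-x_2)y_1+(x_1+x_2)y_2-x_1^2+x_2^2&&(h=-1).
\end{align*}
In $F_\delta$, both $r_Yx_2+x_1r_Y$ and $tx_2+x_1t$ are equal to
\begin{align*}
&2x_1x_2(y_1-y_2)+x_1^2x_2+x_1x_2^2&&(h=1),\\
&(x_1^2+x_2^2)y_1+(x_1^2-2x_1x_2-x_2^2)y_2-2x_1^2x_2&&(h=-1).
\end{align*}
So \eqref{normal} holds for $x_2$. The automorphism $(x_1,x_2,y_1,y_2)\mapsto(-x_2,x_1,y_2,-y_1)$ of $F_\delta$ sends $r$ to $-r$, so \eqref{normal} holds for $x_1$ too. The resulting algebras are $\RR^\pm$.

In the remaining rows of Table \ref{table}, we have $\delta=\delta^c$ with $c\in Q_1^{\oplus2}$. Let $r$ be given by Theorem \ref{nak}(b), and put $\Theta(x)=rx-\beta(x)r\in A_3$. We need $\tau_0\in A_2$ with $\Theta(x)=\tau_0*x-\beta(x)*\tau_0$. The assignment $\y\mapsto c$ defines a homomorphism $F_\delta\to(Q,*)$ that fixes $A$. Let $f\in Q_2$ be the image of $r$. In commutative notation,
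\[
\Theta(x)=f\,\theta^2x-\beta(x)\,\theta f\qquad(x\in X).
\]

Except in type $\mathrm{II}_4$, these rows have $\beta|_X=\lambda\theta^2$ for a scalar $\lambda$. Then $\Theta(x)=(f-\lambda\theta f)\,\theta^2x$ for all $x$, so $f-\lambda\theta f$ is a polynomial. Since $\theta^4=1$, the space $S_2$ has a $\theta$-stable complement in $Q_2$. Take $\tau_0$ to be the component of $f$ in $S_2$.

In type $\mathrm{II}_4$ we have $\theta^2=1$. Eliminating $\theta f$ shows that $f\cdot(x_2\,\beta x_1-x_1\,\beta x_2)$ is a polynomial. So every linear factor of the denominator of $f$ is an eigenvector of $\beta$. By construction, such a factor is also one of $\ell,m,\theta\ell,\theta m$. But $\beta=p^{-1}b^2$ exchanges the lines spanned by $\ell$ and $m$, and also those spanned by $\theta\ell$ and $\theta m$. Hence $f$ is a polynomial, and we take $\tau_0=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
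(a) By Lemmas \ref{caseone}, \ref{casetwo} and \ref{casethree}, a pair that is not triangular has one of the types I--IV. Conversely, the listed data satisfy \eqref{det} and \eqref{alpha}, and none of them is triangular. Indeed, in type I the only lines $ky$ with $yX=Xy$ are $ky_1$ and $ky_2$, and $E=1$. In the other types there is no such line.

(b) The first assertion follows from Theorem \ref{nak}(a) and Proposition \ref{exist}. Take two double extensions with the same class. After a translation they have the same $\delta$. By Lemma \ref{unique}, their last relations differ by $c^\T E\y+f$ with $c\in\Hh^0(\sigma)$.

Suppose $c\neq0$. Then the pair is of type I, or it is $\RR$ with $h=1$. In both cases $\y^\T Ec=c^\T E\y$ in $B_0$. In type I this holds because $c_ia=g_i(a)c_i$ implies $g_i(c_i)=c_i$. For $\RR$ it is the identity $y_1x_2+y_2x_1=x_1y_2+x_2y_1$. So translation by $\pm c/2$ leaves $\delta$ unchanged and removes the term $c^\T E\y$.

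We may therefore assume $c=0$. Given that one of the two relations satisfies \eqref{normal}, the other does exactly when $fx=\beta(x)f$ for all $x\in X$.

(c) This is Proposition \ref{h1}.
\end{proof}

\begin{remark}
The elements $f$ in Theorem \ref{main}(b) are easily listed. In $S$ the condition reads $f\,\theta^2x=\beta(x)\,\theta f$. So $f=0$ unless $\beta|_X=\lambda\theta^2$ for a scalar $\lambda$, and then $f$ is any quadratic form with $\lambda\theta f=f$. In particular, $f=0$ for $\CC$ and $\RR$.
\end{remark}

\begin{remark}
Theorem \ref{main}(b) fails for triangular pairs. Let $B_0$ be the commutative polynomial ring, so that $\nu=1$. Take $\delta_1=x_2^2\,\partial/\partial x_1$ and $\delta_2=x_1^2\,\partial/\partial x_2$. Condition \eqref{normal} requires $[\delta_2,\delta_1]=\tau_1\delta_1+\tau_2\delta_2$. Evaluating at $x_1$ gives $2x_1^2x_2=\tau_1x_2^2$, which is impossible.
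\end{remark}

\begin{proof}[Proof of Proposition \ref{new}]
Let $B=\RR^\pm$, with relation space $R\subset U\otimes U$. The leading term of a normal element of degree one would be normal in $B_0$, and so would span a special line. If $B$ were an Ore extension of a regular algebra of dimension three, there would be a subspace $U'\subset U$ of dimension three with $\dim U'U'=6$. Then $\gr U'$ is $X+ky$ or $kx+Y$, and its square in $B_0$ has dimension at most six. This forces $yX=Xy$ or $xY=Yx$. But $\RR$ has no special lines.

Suppose $B$ is isomorphic to a trimmed double extension. Then $k^\times$ acts on $B$ by graded automorphisms that are not all scalar on $U$. Consider the closed subscheme of the Grassmannian consisting of the planes $X'\subset U$ such that $R\cap(X'\otimes X')\neq0$ and the image of $R$ in $(U/X')^{\otimes2}$ has dimension at most one. It is stable under $k^\times$ and contains $X$.

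A tangent vector to this subscheme at $X$ is a linear map $\varphi:X\to Y$. The second condition, applied to the relation with leading part $y_1x_2-hx_1y_2$, gives
\[
y_1\otimes\varphi x_2-h\,\varphi x_1\otimes y_2\in kr_Y .
\]
Hence $\varphi x_1=ay_1$ and $\varphi x_2=ha\,y_2$ for a scalar $a$. The first condition says that $(\varphi\otimes1+1\otimes\varphi)(x_1\otimes x_2+x_2\otimes x_1)$ vanishes in $B_0$. Its coefficient of $x_1y_2$ is $2ha$, so $\varphi=0$. Thus $X$ is an isolated point, and $k^\times$ preserves $X$.

After a translation, $k^\times$ also preserves $Y$. It then acts on $B_0$ and preserves the lines $kr_X$ and $kr_Y$. Being connected, it acts diagonally on the $x_s$ and the $y_i$. The relation $y_1x_1=h(x_1y_1+x_2y_1+x_1y_2)$ of $B_0$ shows that there is one weight on $X$ and one on $Y$. These weights are different, so the stability of $R$ forces $\delta=0$. This contradicts the fact that the derivations \eqref{Rdelta} are not inner.
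\end{proof}

\begin{thebibliography}{BILN}

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem[BILN]{BILN} V. Bhatoy, C. Ingalls, F. LaRoche and R. Nookala, \emph{Some components of the moduli space of Koszul Artin--Schelter regular algebras of dimension four}, arXiv:2511.08390.

\bibitem[CLM]{CLM} P. Carvalho, S. Lopes and J. Matczuk, \emph{Double Ore extensions versus iterated Ore extensions}, Comm. Algebra \textbf{39} (2011), 2838--2848.

\bibitem[CSW]{CSW} Y. Cao, Y. Shen and X. Wang, \emph{Nakayama automorphisms of graded double Ore extensions of Koszul Artin--Schelter regular algebras with nontrivial skew derivations}, arXiv:2507.15252.

\bibitem[DV]{DV} M. Dubois-Violette, \emph{Multilinear forms and graded algebras}, J. Algebra \textbf{317} (2007), 198--225.

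\bibitem[In]{In} C. Ingalls, \emph{A classification of four-dimensional Koszul Artin--Schelter regular algebras whose Nakayama automorphism has distinct eigenvalues}, arXiv:2612.06596.

\bibitem[MS]{MS} I. Mori and S. P. Smith, \emph{$m$-Koszul Artin--Schelter regular algebras}, J. Algebra \textbf{446} (2016), 373--399.

\bibitem[PP]{PP} A. Polishchuk and L. Positselski, \emph{Quadratic Algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[SG]{SG} Y. Shen and Y. Guo, \emph{Nakayama automorphisms of graded Ore extensions of Koszul Artin--Schelter regular algebras}, arXiv:2007.10197.

\bibitem[Su]{Su} M. Su\'arez-\'Alvarez, \emph{The action of the Nakayama automorphism of a Frobenius algebra on Hochschild cohomology}, preprint, 2025.

\bibitem[SW]{SW} A. V. Shepler and S. Witherspoon, \emph{Deformations and twists by Koszul algebras}, arXiv:2612.20376.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Non-commutative $\mathbb P^1$-bundles over commutative schemes}, arXiv:math/0102005.

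\bibitem[ZVZ]{ZVZ} C. Zhu, F. Van Oystaeyen and Y. Zhang, \emph{Nakayama automorphisms of double Ore extensions of Koszul regular algebras}, arXiv:1401.0330.

\bibitem[ZZ1]{ZZ1} J. J. Zhang and J. Zhang, \emph{Double Ore extensions}, J. Pure Appl. Algebra \textbf{212} (2008), 2668--2690.

\bibitem[ZZ2]{ZZ2} J. J. Zhang and J. Zhang, \emph{Double extension regular algebras of type (14641)}, J. Algebra \textbf{322} (2009), 373--409; arXiv:0712.2550.

\end{thebibliography}

\end{document}
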